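\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoa}{Theorem A}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{rem}[theo]{Remark}

\newcommand{\diff}{\operatorname{Diff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\vep}{\varepsilon}

\begin{document}

\title{A short proof of partial hyperbolicity for Lyapunov stable aperiodic
classes with a dominated splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
X.~Wang proved that if a Lyapunov stable aperiodic class of a $C^1$-generic
diffeomorphism has a dominated splitting $E\oplus F$, then $E$ is contracted
or $F$ is expanded. We give a short proof of this theorem. We fix a function
that separates the growth rates of the two bundles, and we consider the points
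of the class that are limits of periodic orbits on which this function has
negative mean. These points form a repeller of the class, so chain transitivity
leaves only two possibilities, one for each conclusion. The proof needs neither
Liao's selecting lemma nor an analysis of weak sets and bi-Pliss points.
\end{abstract}

\section{Introduction}

Conley's theory~\cite{co} cuts the recurrent part of a dynamical system into
chain recurrence classes. For a $C^1$-generic diffeomorphism, each of them is
a homoclinic class or has no periodic point~\cite{bc}. Classes of the second
kind do occur, and they can be Lyapunov stable~\cite{bd}. Work on Palis'
conjecture has shown that, for generic diffeomorphisms far from homoclinic
tangencies, they are partially hyperbolic~\cite{csy} and never Lyapunov
stable~\cite{y}. Much less is known when tangencies are allowed.

Let $M$ be a closed Riemannian manifold and $f\in\diff^1(M)$. For an invertible
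linear map $A$ we put $m(A)=\|A^{-1}\|^{-1}$. A continuous invariant splitting
$T_KM=E\oplus F$ over an invariant compact set $K$ is \emph{dominated} if, for
some $n\geq1$, we have $\|Df^n|_{E(x)}\|<m(Df^n|_{F(x)})$ at every $x\in K$.
The bundle $E$ is \emph{contracted} if $\|Df^n|_E\|<1$ on $K$ for some
$n\geq1$. The bundle $F$ is \emph{expanded} if $m(Df^n|_F)>1$ on $K$ for some
$n\geq1$.

An \emph{$\vep$-pseudo-orbit} is a sequence $(x_i)$ with
$d(f(x_i),x_{i+1})<\vep$. Write $x\dashv y$ if, for every $\vep>0$, an
$\vep$-pseudo-orbit with at least one step leads from $x$ to $y$. The points
with $x\dashv x$ are \emph{chain recurrent}, and the relation
``$x\dashv y$ and $y\dashv x$'' divides them into \emph{chain recurrence
classes}. Each class $\Lambda$ is compact and invariant. It is also
\emph{chain transitive}: any two of its points are joined by
$\vep$-pseudo-orbits inside $\Lambda$, for every $\vep>0$. The class is
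\emph{aperiodic} if it has no periodic point. It is \emph{Lyapunov stable} if
every neighborhood of $\Lambda$ contains the forward orbits of all points
close enough to $\Lambda$.

A conjecture of Crovisier (see~\cite{c2} and~\cite[Conjecture~1]{w1}) predicts
that, generically, every dominated splitting over an aperiodic class has a
hyperbolic bundle. Wang established this for Lyapunov stable classes.

\begin{theoa}[Wang~\cite{w1}]
For every $f$ in a residual subset $\cR$ of $\diff^1(M)$ the following holds.
If $\Lambda$ is a Lyapunov stable aperiodic class of $f$ and
$T_\Lambda M=E\oplus F$ is a dominated splitting, then $E$ is contracted or
$F$ is expanded.
\end{theoa}

The proof in~\cite{w1}, the only earlier one we know, has three stages. First,
Liao's selecting lemma and a case analysis of weak sets, taken from~\cite{w2},
produce a non-recurrent bi-Pliss point whose $\omega$-limit set is weak along
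$F$. Next, three applications of the connecting lemma close an orbit near that
point. Finally, a study of consecutive Pliss points shows that the stable
manifold of some periodic orbit meets an unstable manifold of the class.

We keep Wang's final contradiction, but we do not construct his special point.
We choose a function $\varphi$ between $\log\|Df|_E\|$ and $\log m(Df|_F)$,
and let $X$ be the set of points of $\Lambda$ that are limits of periodic
orbits with negative $\varphi$-mean. If $F$ is not expanded, then $X$ is
non-empty by Ma\~n\'e's ergodic closing lemma~\cite{m}; this classical tool is
not used in~\cite{w1}. If $E$ is not contracted, then $X$ is a proper subset
of $\Lambda$, and it contains every point of $\Lambda$ whose forward orbit
stays near $X$. Thus if both conclusions fail, $X$ is a non-trivial repeller
of $f|_\Lambda$, and Conley's argument shows that a chain transitive set has
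none. Of the theory of Pliss times we need only the idea behind Pliss'
lemma~\cite{pl}, which is to look at the time when a Birkhoff sum is largest.

The repelling property comes from the next proposition. We denote by $\mu_p$
the invariant probability measure on the orbit of a periodic point $p$.
Measures always converge in the weak-$*$ topology.

\begin{prop}\label{p.closing}
Let $f\in\diff^1(M)$ and let $z$ be a non-wandering point in an aperiodic
class of $f$. Then there are diffeomorphisms $g_n\to f$ in $\diff^1(M)$ and
periodic points $p_n$ of $g_n$ such that $p_n\to z$ and $\mu_{p_n}$ converges
to an $f$-invariant measure supported in $\omega(z)$.
\end{prop}

The idea of this statement is Wang's. It is a qualitative variant
of~\cite[Proposition~1.1]{w1}, which treats non-recurrent points of arbitrary
chain transitive sets of generic diffeomorphisms. The variant needs no
genericity, and in Section~\ref{s.closing} we prove it with at most two
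applications of the connecting lemma. No result of~\cite{w1} or~\cite{w2} is
used below.

\section{Preliminaries}

This section collects the classical tools on which the proof rests.

\subsection{The connecting lemma}

The following theorem is due to Hayashi~\cite{h}; see also~\cite{wx}. We use
the form given in~\cite[Theorem~5]{c1}. The presence of $f'$ records the usual
fact that perturbations with disjoint supports can be made one after the other
(see~\cite[Remarque~4.3]{bc}).

\begin{theo}\label{t.connecting}
Every $f\in\diff^1(M)$ has arbitrarily small neighborhoods $\cU$ for which
there is $N\geq1$ with the following property. Each non-periodic point $x$ has
arbitrarily small open neighborhoods $V_x\subset\hat V_x$ such that, with
\[
T_x=\hat V_x\cup f(\hat V_x)\cup\dots\cup f^N(\hat V_x),
\]
the statement below holds for every $f'\in\cU$ that equals $f$ on $T_x$.

Let $p,q\notin T_x$, possibly equal, satisfy $f'^{\,a}(p)\in V_x$ and
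$f'^{\,-b}(q)\in V_x$ for some $a,b\geq1$. Then there are $g\in\cU$, equal to
$f'$ outside $T_x$, and $k\geq1$ such that $g^k(p)=q$ and
\[
\{p,g(p),\dots,g^k(p)\}\subset
\{p,\dots,f'^{\,a}(p)\}\cup T_x\cup\{f'^{\,-b}(q),\dots,q\}.
\]
\end{theo}

We call $T_x$ a \emph{tower} at $x$.

\begin{rem}\label{r.base}
The forward $g$-orbit of $p$ meets $\hat V_x$. Indeed, it agrees with the
$f'$-orbit up to its first point in $T_x$, and an $f'$-orbit can enter $T_x$
only through $\hat V_x$.
\end{rem}

\subsection{Stable and unstable discs}

Let $W^s(x)$ and $W^u(x)$ be the sets of points $y$ such that
$d(f^n(x),f^n(y))\to0$ as $n\to+\infty$ and as $n\to-\infty$, respectively.
The next lemma is standard (compare~\cite{ps} and~\cite[Section~8]{abc}). We
recall its proof.

\begin{lem}\label{l.discs}
Let $T_KM=E\oplus F$ be a dominated splitting and let $c>0$. If $a,b\in K$ are
close enough and satisfy
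\[
\prod_{i=0}^{n-1}\|Df|_{E(f^i(a))}\|\leq e^{-cn},\qquad
\prod_{i=1}^{n}m(Df|_{F(f^{-i}(b))})\geq e^{cn}
\qquad\text{for all }n\geq1,
\]
then $W^s(a)\cap W^u(b)\neq\emptyset$. The required closeness does not depend
on $a$ and $b$.
\end{lem}

\begin{proof}
The plaque family theorem~\cite[Theorem~5.5]{hps} gives embedded $C^1$ discs
$D^E_x$ and $D^F_x$, tangent at $x$ to $E(x)$ and $F(x)$, which depend
continuously on $x\in K$ and are locally invariant. For small $r$, the map $f$
sends the $r$-ball $D^E_x(r)$ of $D^E_x$ into $D^E_{f(x)}$, with derivative of
norm at most $e^{c/2}\|Df|_{E(x)}\|$. By induction,
$f^n(D^E_a(r))\subset D^E_{f^n(a)}(e^{-cn/2}r)$, so $D^E_a(r)\subset W^s(a)$.
Likewise $D^F_b(r)\subset W^u(b)$. Since $D^E_x(r)$ and $D^F_x(r)$ cross
transversally at $x$, continuity and compactness show that $D^E_a(r)$ meets
$D^F_b(r)$ when $d(a,b)$ is small.
\end{proof}

\subsection{Generic properties}

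Let $\mathcal M$ be the compact space of Borel probability measures on $M$.
Let $\Pi(f)$ be the closure in $M\times\mathcal M$ of the set of pairs
$(p,\mu_p)$, where $p$ is a periodic point of $f$.

\begin{theo}\label{t.generic}
Every $f$ in a residual set $\cR\subset\diff^1(M)$ has these properties.
\begin{enumerate}
\item[(a)] Every chain recurrent point is non-wandering.
\item[(b)] If $\nu$ is an ergodic measure and $x\in\supp\nu$, then
$(x,\nu)\in\Pi(f)$.
\item[(c)] If $g_n\to f$, if $p_n$ is periodic for $g_n$, and if
$(p_n,\mu_{p_n})\to(x,\mu)$, then $(x,\mu)\in\Pi(f)$.
\end{enumerate}
\end{theo}

\begin{proof}
Item (a) is proved in~\cite{bc}. Item (b) is the generic form of the ergodic
closing lemma~\cite{m}; see~\cite[Theorem~3.8]{abc}. Item (c) is the usual
Baire argument. Define $\Pi'(g)\subset\Pi(g)$ using only hyperbolic periodic
points. These persist, so $\Pi'$ is lower semicontinuous, and hence continuous
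at every $f$ in a residual set. An arbitrarily small perturbation of $g_n$
makes the orbit of $p_n$ hyperbolic without moving it. So at a continuity
point we get $(x,\mu)\in\Pi'(f)$.
\end{proof}

\section{A repeller inside the class: proof of Theorem A}

Let $f$ belong to the set $\cR$ of Theorem~\ref{t.generic}, and let $\Lambda$
and $E\oplus F$ be as in Theorem~A. We may assume that both bundles are
non-zero. The splitting extends to a dominated splitting over the maximal
invariant set $K$ of a compact neighborhood of
$\Lambda$~\cite[Appendix~B]{bdv}. By~\cite{g}, we can choose the metric so
that $\|Df|_E\|<m(Df|_F)$ on $K$. Let $\varphi\colon M\to\mathbb R$ be a
continuous function that equals $\frac12(\log\|Df|_E\|+\log m(Df|_F))$ on $K$.
There is $c>0$ such that
\begin{equation}\label{e.phi}
\log\|Df|_{E(x)}\|\leq\varphi(x)-c,\qquad
\log m(Df|_{F(x)})\geq\varphi(x)+c\qquad(x\in K).
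\end{equation}
Write $S_n=\sum_{i=0}^{n-1}\varphi\circ f^i$, with $S_0=0$. Call a periodic
point $p$ \emph{negative} if $\int\varphi\,d\mu_p<0$. The proof compares the
two compact sets
\begin{align*}
P&=\{x\in\Lambda:\ S_n(f^{-n}(x))\geq0\text{ for all }n\geq1\},\\
X&=\{x\in\Lambda:\ x\text{ is a limit of negative periodic points of }f\}.
\end{align*}
The set $X$ is invariant. By its definition,
\begin{equation}\label{e.X}
x\in\Lambda,\quad(x,\mu)\in\Pi(f),\quad\int\varphi\,d\mu<0
\quad\Longrightarrow\quad x\in X.
\end{equation}

\subsection{Hyperbolicity in terms of $P$ and $X$}

\begin{lem}\label{l.P}
If an invariant compact set $L\subset\Lambda$ is disjoint from $P$, then
$S_n<0$ on $L$ for some $n\geq1$. In particular, $E$ is contracted if
$P=\emptyset$.
\end{lem}

\begin{proof}
By compactness there are $n_0$ and $\eta>0$ such that each $x\in L$ satisfies
$S_j(f^{-j}(x))\leq-\eta$ for some $1\leq j\leq n_0$. Starting from its end,
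cut an orbit segment of length $n$ in $L$ into such blocks and a remainder
shorter than $n_0$. This gives
$S_n\leq-\eta\lfloor n/n_0\rfloor+n_0\max|\varphi|$ on $L$, which is negative
for large $n$. For the last assertion take $L=\Lambda$ and use~\eqref{e.phi}.
\end{proof}

\begin{lem}\label{l.X}
The bundle $F$ is expanded if $X=\emptyset$.
\end{lem}

\begin{proof}
Suppose $F$ is not expanded. For each $n$ there is $x_n\in\Lambda$ with
$m(Df^n|_{F(x_n)})\leq1$, so $S_n(x_n)\leq-cn$ by~\eqref{e.phi}. Any limit of
the measures $\frac1n\sum_{i=0}^{n-1}\delta_{f^i(x_n)}$ is an invariant measure
on $\Lambda$ that gives $\varphi$ a negative integral. One of its ergodic
components $\nu$ does so too. By Theorem~\ref{t.generic}(b) and~\eqref{e.X},
we have $\supp\nu\subset X$.
\end{proof}

\subsection{Lyapunov stability separates $X$ from $P$}

\begin{lem}\label{l.disjoint}
The sets $X$ and $P$ are disjoint.
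\end{lem}

\begin{proof}
Suppose that negative periodic points $p_n$ converge to a point $x\in P$. By
Lyapunov stability, any neighborhood of $\Lambda$ contains the orbit of $p_n$
for large $n$. In particular these orbits lie in $K$.

Since $p_n$ is negative, $S_k(p_n)\to-\infty$ as $k\to+\infty$. Let $k_n\geq0$
be a time at which $S_k(p_n)$ is largest, and put $q_n=f^{k_n}(p_n)$. Then
\begin{equation}\label{e.max}
S_j(q_n)\leq0\quad(j\geq0),\qquad
S_j(f^{-j}(q_n))\geq0\quad(0\leq j\leq k_n).
\end{equation}
Pass to a subsequence such that $q_n$ converges to some $q\in\Lambda$, and
$k_n$ either tends to infinity or is a constant $k$. In both cases $q\in P$.
In the first case this follows from~\eqref{e.max}. In the second,
\eqref{e.max} gives $S_j(f^{-j}(q))\geq0$ for $j\leq k$. For $j>k$ we use
$q=f^k(x)$ and $x\in P$:
\[
S_j(f^{-j}(q))=S_{j-k}(f^{-(j-k)}(x))+S_k(f^{-k}(q))\geq0.
\]

By~\eqref{e.phi}, Lemma~\ref{l.discs} now applies to $a=q_n$ and $b=q$ for
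large $n$. It gives a point $w\in W^s(q_n)\cap W^u(q)$. The backward iterates
of $w$ come arbitrarily close to $\Lambda$, so $w\in\Lambda$ by Lyapunov
stability. Hence $q_n\in\omega(w)\subset\Lambda$, although $\Lambda$ is
aperiodic.
\end{proof}

\subsection{Chain transitivity forces $X$ or $P$ to be empty}

\begin{proof}[End of the proof of Theorem A]
By Lemmas~\ref{l.P} and~\ref{l.X}, it suffices to show that $P$ or $X$ is
empty. Suppose that neither is. By Lemma~\ref{l.disjoint} we can fix
$0<\delta<d(X,P)$.

For each $n$, join a point of $P$ to a point of $X$ by a $1/n$-pseudo-orbit in
$\Lambda$, and continue it by the forward orbit of its endpoint, which stays
in $X$. Let $z_n$ be the last point of this sequence at distance at least
$\delta$ from $X$. A limit point $z\in\Lambda$ of $(z_n)$ satisfies
\[
d(z,X)\geq\delta,\qquad d(f^k(z),X)\leq\delta\quad\text{for all }k\geq1.
\]
In particular $\omega(z)$ is disjoint from $P$.

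The point $z$ is non-wandering by Theorem~\ref{t.generic}(a).
Proposition~\ref{p.closing} and Theorem~\ref{t.generic}(c) give an invariant
measure $\mu$ on $\omega(z)$ with $(z,\mu)\in\Pi(f)$. Lemma~\ref{l.P}, applied
to $L=\omega(z)$, gives $\int\varphi\,d\mu=\frac1n\int S_n\,d\mu<0$ for a
suitable $n$. Thus $z\in X$ by~\eqref{e.X}, which contradicts
$d(z,X)\geq\delta$.
\end{proof}

\section{Closing an orbit along its future: proof of
Proposition~\ref{p.closing}}\label{s.closing}

Let $Z$ be the closure of $\{f^k(z):k\geq0\}$, and let $Z_\vep$ be its open
$\vep$-neighborhood. It is enough to prove the following statement.
\begin{quote}
$(*)$ For every neighborhood $\cU$ of $f$ and every $\vep>0$, some $g\in\cU$
has a periodic point $p$ with $d(p,z)<\vep$ and $\mu_p(Z_\vep)>1-\vep$.
\end{quote}
Indeed, let $\cU$ shrink to $f$ and let $\vep\to0$. Any limit of the measures
$\mu_p$ is $f$-invariant and gives full mass to $Z$, hence also to
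$\bigcap_{k\geq0}f^k(Z)=\omega(z)$.

Fix $\vep$ and $\cU$. We may assume that Theorem~\ref{t.connecting} applies to
$\cU$, with an integer $N$. The tower at $z$ will always be chosen so that
$T_z\subset Z_\vep$ and $\hat V_z\subset B(z,\vep)$.

\subsection{The recurrent case}

Suppose that $z\in\omega(z)$. As $z$ is not periodic, we can choose $T_z$ so
that it does not contain $q=f^{N+1}(z)$. The forward and backward orbits of
$q$ both meet $V_z$. Theorem~\ref{t.connecting}, with $p=q$, gives $g\in\cU$
with a periodic orbit in $Z\cup T_z\subset Z_\vep$. This orbit meets
$\hat V_z$ by Remark~\ref{r.base}, so $(*)$ holds.

\subsection{The non-recurrent case}

Suppose that $z\notin\omega(z)$. Then $f^{-1}(z)\notin Z$. We will follow a
very long orbit segment from near $z$ until it leaves a neighborhood of $Z$,
and come back along a segment of fixed length.

\subsubsection{The exit point and the two towers}

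Since $f(Z)\subset Z$, there is an open neighborhood $Q$ of $Z$ such that
\begin{equation}\label{e.Q}
f^i(\overline Q)\subset Z_\vep\setminus\{f^{-1}(z)\}
\qquad(0\leq i\leq N+1).
\end{equation}
As $z$ is non-wandering, there are points $x_n\to z$ and times $r_n\geq1$ with
$f^{r_n}(x_n)\to z$. For large $n$ we have $x_n\in Q$ and
$f^{r_n-1}(x_n)\notin Q$, because the latter point tends to $f^{-1}(z)$. So
the orbit of $x_n$ first leaves $Q$ at a time $t_n<r_n$. Moreover
$t_n\to\infty$, since the forward orbit of $z$ stays in $Q$. After passing to
a subsequence,
\[
f^{t_n}(x_n)\longrightarrow y\in f(\overline Q)\setminus Q.
\]
The orbits of the $x_n$ show that $z\dashv y\dashv z$. So $y$ lies in the
class of $z$ and is not periodic.

By~\eqref{e.Q}, the points $y,f(y),\dots,f^N(y)$ lie in $Z_\vep$ and differ
from $f^{-1}(z)$. Since $y\notin Z$ and $f^{-1}(Z)=Z\cup\{f^{-1}(z)\}$,
induction shows that none of them lies in $Z$. Also, none of
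$z,f(z),\dots,f^N(z)$ lies in $f^{N+1}(Z)$, since otherwise $f^{-1}(z)\in Z$.
We can therefore choose towers $T_y,T_z\subset Z_\vep$ such that
\begin{equation}\label{e.towers}
\overline{T_y},\quad\overline{T_z},\quad f^{N+1}(Z)
\qquad\text{are pairwise disjoint.}
\end{equation}

For all large $n$, the points $x_n$ and $f^{r_n}(x_n)$ lie in $V_z$, and
$f^{t_n}(x_n)$ lies in $V_y$. Fix one such index $k$. Then
\[
\sigma=\{f^{t_k}(x_k),\dots,f^{r_k}(x_k)\}
\]
is an orbit segment from $V_y$ to the point $w=f^{r_k}(x_k)\in V_z$. It will
not change as $n$ grows.

Put $q_n=f^{N+1}(x_n)$, and let $\ell_n\geq0$ be the first time at which the
$f$-orbit of $q_n$ lies in $T_y\cup T_z$. Since $q_n\to f^{N+1}(z)$,
condition~\eqref{e.towers} gives $\ell_n\to\infty$. Fix a large $n$ with
$t_n>N+1$ and $\ell_n>\#\sigma/\vep$.

\subsubsection{The two perturbations}

\paragraph{At $y$.}
The points $q_n$ and $w$ lie outside $T_y$. The forward orbit of $q_n$ stays
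in $Q$ until it reaches $f^{t_n}(x_n)\in V_y$, and the backward orbit of $w$
reaches $V_y$ along $\sigma$. Theorem~\ref{t.connecting} gives $f'\in\cU$,
equal to $f$ outside $T_y$, with an orbit segment from $q_n$ to $w$ contained
in $Q\cup T_y\cup\sigma$.

\paragraph{At $z$.}
We have $f'=f$ on $T_z$, so $f'^{\,-(N+1)}(q_n)=x_n\in V_z$. The forward
$f'$-orbit of $q_n$ reaches $w\in V_z$. Theorem~\ref{t.connecting}, with
$p=q=q_n$, gives $g\in\cU$, equal to $f$ outside $T_y\cup T_z$, for which
$q_n$ is periodic. Its orbit $O$ satisfies
\[
O\subset Q\cup T_y\cup T_z\cup\sigma\subset Z_\vep\cup\sigma.
\]

By Remark~\ref{r.base}, the orbit $O$ contains a point $p\in\hat V_z$. On the
other hand, the $g$-orbit of $q_n$ avoids both towers before time $\ell_n$.
Hence $O$ has more than $\ell_n$ points, and
\[
\mu_p(Z_\vep)\geq1-\frac{\#\sigma}{\ell_n}>1-\vep.
\]
This proves $(*)$, and with it Proposition~\ref{p.closing}.\qed

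\end{document}
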